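\documentclass[onecolumn,pra,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ms}[1]{\mbox{\scriptsize #1}}
\newcommand{\nn}{\nonumber}
\newcommand{\dg}{^\dagger}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{H_{\ms{c}}}
\newcommand{\Oc}{\Omega_{\ms{c}}}
\newcommand{\hc}{\mbox{H.c.}}
\newcommand{\dn}[1]{\left\|#1\right\|_\diamond}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\err}[1]{[\![#1]\!]}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Memoryless Master Equations for Quantum Systems \\ Under Control of Unlimited Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of controlled quantum devices usually combine a time-dependent Hamiltonian with damping terms derived for the undriven device. McCauley, Cruikshank, Santra, and Jacobs found numerically that this works for a weakly driven transition, and concluded that the bandwidth of the control must avoid all other transitions. Here we prove that no condition on the bandwidth is needed. For any number of multilevel systems, each with its own oscillator bath, the error that the control introduces, relative to the damping, is at most of first order in the control amplitude. We then construct a Lindblad equation for which this error is of second order. Its operators are explicit and involve only the present value of the control. Both orders are optimal: no fixed dissipator improves on first order, and no equation that uses only the present value of the control improves on second order. The bounds hold in the diamond norm and are linear in the number of systems. For a qubit in an Ohmic bath they hold uniformly in time. At the cost of logarithmic factors they also cover the flat, sharply cut-off bath used in the simulations, whose correlation function is not integrable.
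\end{abstract}

\maketitle

\section{Introduction}

The gates of a quantum computer are produced by pulses that change at least as fast as the states on which they act. The damping that occurs during these pulses is nearly always described by adding the control Hamiltonian to the \textit{Markovian master equation} (MME) of the undriven device. Alicki, Lidar, and Zanardi pointed out that the usual derivations do not justify this step~\cite{Alicki06}. McCauley \textit{et al.}~\cite{McCauley20} tested it against exact simulations of two- and three-level systems. They found a relative error that falls roughly as the ratio of the Rabi frequency to the transition frequency, even for discontinuous pulses. The error was much larger when a third level was present, which they attributed to the control bandwidth overlapping the second transition.

Master equations with rigorous error bounds under arbitrary driving are now available. Mozgunov and Lidar~\cite{Mozgunov20} and Nathan and Rudner~\cite{Nathan20} obtained equations of Lindblad form, and Agerskov and Nathan~\cite{Agerskov26} obtained non-Lindblad equations of any order in the bath coupling. These equations allow strong driving, but their damping terms are integrals over the propagator of the driven system, and so depend on the shape of the pulse. Their bounds involve the integral and the first moment of the modulus of the bath correlation function. The moment diverges for an Ohmic bath at zero temperature, and both quantities diverge for the flat bath of Ref.~\cite{McCauley20}. (Cutting them off at the duration of the evolution gives, for the flat bath, no information at times comparable to the damping time.) Ikeuchi and Mori obtained bounds that are uniform in time, both for static systems~\cite{Ikeuchi26} and, under a conjecture on operator decay, for spin chains~\cite{Ikeuchi25}. They assume exponentially decaying correlations.

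A second line of work corrects the damping terms directly. This has been done for monochromatic driving~\cite{Geva95,Shavit19}, and by expansions of the damping operators for static Hamiltonians~\cite{Trushechkin16,Schnell23}. The expansion in a static inter-site coupling by Trushechkin and Volovich~\cite{Trushechkin16} is the closest precedent for the equation given below. One might not expect such an expansion to survive when the perturbation changes faster than the bath can respond.

Here we determine the best order of accuracy that a master equation can reach if it is \textit{memoryless}, meaning that its generator at time $t$ uses the control only at time $t$. We show that the MME is accurate up to a first-order error in the control amplitude, whatever the bandwidth. We give a memoryless Lindblad equation that removes this error. Finally we show that the remaining second-order error cannot be removed by any memoryless equation. All results are analytic, and the proofs are given in the appendices.

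\section{Model of the System and its Environment}

We set $\hbar=1$ and consider $N$ \textit{sites}, each with finitely many levels. Site $j$ has Hamiltonian $h_j$ and is coupled through a Hermitian operator $X^{(j)}$ to its own bath of oscillators. The joint Hamiltonian is
\begin{align}
 H_{\ms{J}} = H(t) + \sum_j X^{(j)} B^{(j)} + H_{\ms{B}}, \qquad H(t) = \sum_j h_j + \Hc(t).
\end{align}
The control $\Hc(t)$ includes all couplings between sites. We make no rotating-wave approximation. The baths start in independent, stationary, zero-mean Gaussian states, uncorrelated with the system. The sites need not be identical, but we omit the site label when discussing only one.

A bath is specified by its correlation function
\begin{align}
 C(t) = \br{B(t)B(0)} = \int \frac{d\nu}{2\pi}\, S(\nu)\, e^{-i\nu t},
\end{align}
where $S\geq 0$ is integrable. We split the coupling operator into transition operators,
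\begin{align}
 X = \sum_a X_a, \qquad [h,X_a] = -aX_a, \qquad x \equiv \sum_a \|X_a\|.
\end{align}
The labels $a,b$ run over the distinct frequencies, of either sign, for which $X_a\neq0$. We assume that
\begin{align}
 G(\nu) = \lim_{\varepsilon\to0^+}\int_0^\infty C(t)\,e^{i\nu t-\varepsilon t}\,dt = \frac{S(\nu)}{2} + i\Delta(\nu)
\end{align}
exists near each of these frequencies and is differentiable there. We define
\begin{align}
 m_{ab} = \frac{G(a)}{a-b} \quad (a\neq b), \qquad m_{aa} = \frac{G'(a)}{2}. \label{mab}
\end{align}

In place of the moments of $|C|$ we use two oscillatory tail integrals of $C$. They are the solutions of
\begin{align}
 \dot C_a &= -iaC_a - C, & C_a(0) &= G(a), \nn\\
 \dot C_{ab} &= -ibC_{ab} - C_a, & C_{ab}(0) &= -i(m_{ab}+m_{ba}). \label{tails}
\end{align}
For an evolution of duration $T$, let $\Gamma$ and $\tau$ be any rate and time such that, for every site and all $a,b$,
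\begin{align}
 & x^2\!\int_0^T\!|C|\,dt \leq \Gamma, \qquad x^2\!\int_0^T\!|C_a|\,dt \leq \Gamma\tau, \qquad x^2\!\int_0^T\!|C_{ab}|\,dt \leq \Gamma\tau^2, \nn\\
 & x^2\sum_a|G(a)| \leq \Gamma, \qquad x^2|m_{ab}| \leq \Gamma\tau, \qquad |S'(a)| \leq 2\tau S(a), \qquad |a-b|\geq \frac1\tau \;\;(a\neq b). \label{scales}
\end{align}
We write $\eta$ for the largest of the numbers $x^2|C_{ab}(T)|$.

Two zero-temperature baths serve as examples. The \textit{flat} bath of Ref.~\cite{McCauley20} has $S=\gamma$ on $[0,\Oc]$ and $S=0$ elsewhere. Suppose that a site has $n$ frequencies $a$, all in $(-\Oc,\Oc)$, and that they lie at least $\delta$ from each other, from $0$, and from $\Oc$. Appendix~\ref{appbath} shows that for $T\geq1/\delta$ we may take
\begin{align}
 \tau = \frac1\delta, \qquad \Gamma = \frac{n x^2\gamma}{\pi}\,\bigl[2+\ln (\Oc T)\bigr], \qquad\mbox{and that}\qquad \eta \leq \frac{\Gamma\tau^2}{T}. \label{flat}
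\end{align}
The \textit{Ohmic} bath has $S=2\pi\kappa\nu e^{-\nu/\Oc}$ for $\nu>0$ and $S=0$ elsewhere. For this bath, if no $a$ is zero, $\Gamma\propto\kappa$ and $\tau$ may be chosen independent of $T$.

\section{The Master Equation and its Corrected Form}

With $\D[c]\rho = c\rho c\dg - \{c\dg c,\rho\}/2$, the MME is
\begin{align}
 \dot\rho = -i[H(t),\rho] + \sum_{\ms{sites}}\sum_a \Bigl( -i\Delta(a)[X_a\dg X_a,\rho] + S(a)\D[X_a]\rho \Bigr). \label{mme}
\end{align}
(The Lamb shift here includes the counter-rotating terms, and has the opposite sign to that printed in Ref.~\cite{McCauley20}, where it was numerically negligible.) The \textit{adiabatic master equation} (AME)~\cite{Childs01,McCauley20} instead takes its transition operators and rates from the instantaneous eigenstates of $H(t)$.

To define our equation we form, for each site, the commutators
\begin{align}
 Y_a(t) = [\Hc(t),X_a],
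\end{align}
and from them
\begin{align}
 M_a(t) = \frac{S'(a)}{2S(a)}\,Y_a + \sum_{b\neq a}\frac{Y_b}{a-b}, \qquad
 Q_a(t) = \frac{\Delta'(a)}{2}\,Y_a + \Delta(a)\sum_{b\neq a}\frac{Y_b}{a-b}.
\end{align}
We put $M_a=0$ if $S(a)=0$. The \textit{corrected master equation} (CME) is
\begin{align}
 \dot\rho = -i[H(t),\rho] + \sum_{\ms{sites}}\sum_a \Bigl( -i\bigl[\Delta(a)X_a\dg X_a - X_a\dg Q_a - Q_a\dg X_a,\,\rho\bigr] + S(a)\D[X_a - M_a]\rho \Bigr). \label{cme}
\end{align}
It has Lindblad form, with as many jump operators as the MME. Its Hamiltonian and jump operators are affine functions of $\Hc(t)$. Setting it up requires no propagators, no derivatives of the control, and no diagonalization of $H(t)$.

As an example, take a qubit with $h=\omega\sigma_z/2$, $X=\sigma_x$ and lowering operator $\sigma$, in the flat bath. For $\Hc=u(t)\sigma_x$, where $u$ includes any carrier, the CME is
\begin{align}
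 \dot\rho = -i\Bigl[\frac{\omega+\Lambda}{2}\sigma_z + (1+\zeta)\,u(t)\,\sigma_x,\,\rho\Bigr] + \gamma\,\D\Bigl[\sigma + \frac{u(t)}{2\omega}\sigma_z\Bigr]\rho,
\end{align}
in which $\Lambda(\omega)=\Delta(\omega)-\Delta(-\omega)$ and $\zeta=(\Lambda'-\Lambda/\omega)/2$. To first order the jump operator of the AME is $\sigma-(u/\omega)\sigma_z$, so the adiabatic correction has the opposite sign and twice the size.

The bath also dresses the system at the start and end of the evolution. This effect does not accumulate, but it matters over a single gate. Following the ideas of initial slippage~\cite{Suarez92} and of a near-identity transformation of the state~\cite{Nathan20,Nathan24}, we describe it by the maps
\begin{align}
 \mathcal{I}\rho = -i\sum_{\ms{sites}}\sum_{a,b} m_{ba}[X_b\dg,X_a\rho] + \hc, \qquad
 \mathcal{R}\rho = -i\sum_{\ms{sites}}\sum_{a,b} m_{ab}[X_b\dg,X_a\rho] + \hc \label{slip}
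\end{align}
Neither depends on the control. Throughout, adding ``H.c.'' to a linear map $\mathcal{S}$ means adding the map $\rho\mapsto[\mathcal{S}(\rho\dg)]\dg$.

\section{Measure of Error}

Let $\Phi$ be the exact map from the initial state of the system to its state at time $T$. Let $\Phi_{\ms{M}}$ and $\Phi_{\ms{C}}$ be the maps predicted by the MME and CME. We compare maps in the diamond norm, which bounds the error of every observable for every initial state, including states entangled with a reference system.

As in Ref.~\cite{McCauley20}, the error should be judged against the effect of the damping itself. If $\gamma$ is the largest damping rate, we define the \textit{relative error} of a prediction $\Phi'$ by
\begin{align}
 \epsilon = \frac{\dn{\Phi-\Phi'}}{N\gamma T}.
\end{align}
Reference~\cite{McCauley20} divides instead by the change that the bath causes in one population. That change can be much smaller than $\gamma T$ for particular pulses, so the two measures need not agree.

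\section{Class of Controls}

We write $\Hc(t)=\sum_Z H_Z(t)$, where $H_Z$ acts on a set $Z$ of $|Z|$ sites. We say that the control has \textit{rate} $\Omega$ if the $H_Z$ are measurable in $t$ and
\begin{align}
 2\sum_{Z\ni j}|Z|\,\|H_Z(t)\| \leq \Omega \qquad \mbox{for all $j$ and $t$}. \label{rate}
\end{align}
For one site this reads $2\|\Hc\|\leq\Omega$. For parallel one- and two-qubit gates, $\Omega$ does not grow with $N$. Nothing else is assumed. The control may jump, contain any frequencies, modulate the energy levels, and drive several connected transitions at once.

\section{Results}

Our main result, proved in Appendix~\ref{appupper}, is the following.

\begin{theo}\label{upper}
For every control of rate $\Omega\leq1/(4\tau)$,
\begin{align}
 \dn{\Phi-\Phi_{\ms{M}}} &\leq N\Bigl[30\,\Gamma\tau + \Gamma T\bigl(11\,\Omega\tau + 234\,\Gamma\tau\bigr)\Bigr], \label{boundM}\\
 \dn{\Phi-\Phi_{\ms{C}}} &\leq N\Bigl[30\,\Gamma\tau + \Gamma T\bigl(8\,\Omega^2\tau^2 + 234\,\Gamma\tau\bigr)\Bigr]. \label{boundC}
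\end{align}
With the dressing included,
\begin{align}
 \dn{\Phi-e^{\mathcal{R}}\Phi_{\ms{C}}\,e^{\mathcal{I}}} \leq N e^{8N\Gamma\tau}E, \qquad
 E \equiv 4\eta + 8\Gamma\tau(\Omega\tau+9\Gamma\tau) + \Gamma T\bigl(8\,\Omega^2\tau^2+234\,\Gamma\tau\bigr). \label{boundD}
\end{align}
\end{theo}

We have not tried to optimize the constants. For the flat bath, apart from constants and factors of $\ln(\Oc T)$, the relative errors are at most
\begin{align}
 \epsilon_{\ms{M}} \lesssim \frac{\Omega}{\delta} + \frac{\gamma}{\delta} + \frac{1}{\delta T}, \qquad\qquad
 \epsilon_{\ms{C}} \lesssim \frac{\Omega^2}{\delta^2} + \frac{\gamma}{\delta} + \frac{1}{\delta T}. \label{scaling}
\end{align}
For a qubit with $\Oc\geq2\omega$ we have $\delta=\omega$, so the first bound has the $1/\omega$ scaling seen in Ref.~\cite{McCauley20}. When $N\Gamma\tau\lesssim1$, including the dressing makes the error of second order in $\Omega/\delta$ even for a single gate, for which $T\sim1/\Omega$.

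The reason that the bandwidth is absent can be seen from the proof. The system's motion depends on the integral of the control, so however fast $\Hc$ varies, $X_a$ departs from free oscillation at a rate of at most $\Omega$. The bath does remember the control. However, to first order in $\Omega$, the whole later response to $\Hc(s)$ can be summed and assigned to the instant $s$. The result is Eq.~(\ref{cme}).

For a single qubit the damping erases old errors, and the factor $T$ can be dropped.

\begin{coro}\label{alltimes}
Consider one qubit with $h=\omega\sigma_z/2$, $X=\sigma_x$ and $\gamma=S(\omega)>0$. There is a numerical constant $c$ such that, for every control of rate $\Omega\leq1/(40\tau)$,
\begin{align}
 \dn{\Phi-\Phi_{\ms{M}}} \leq c\,\frac{\Gamma}{\gamma}\,(\Omega\tau+\Gamma\tau), \qquad
 \dn{\Phi-\Phi_{\ms{C}}} \leq c\,\frac{\Gamma}{\gamma}\,(\Omega^2\tau^2+\Gamma\tau).
\end{align}
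For the Ohmic bath these bounds are independent of $T$.
\end{coro}

\subsection{Additional transitions}

Consider the ``V'' system of Ref.~\cite{McCauley20}, with transition frequencies $\omega$ and $\omega/2$ and cut-off $\Oc=10\omega$. Here $n=4$ and $\delta=\omega/2$. Equation~(\ref{scaling}) holds for all controls of rate $\Omega\leq\omega/8$, including those whose spectrum covers both transitions. Overlap of the bandwidth with a second transition therefore cannot, by itself, spoil the MME. It is enough that the \textit{amplitude} of the control be small compared to the transition frequencies and their separation. (A broadband pulse may of course drive the second transition, but this is contained in $H(t)$.)

There is no conflict with the simulations themselves. The three-level runs that showed large errors are reported to have a mean Rabi frequency equal to half the second transition frequency, which is outside the range of Theorem~\ref{upper}.

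\subsection{Limits on any memoryless equation}

We now show that neither power of $\Omega$ can be improved. Take one qubit with $h=\omega\sigma_z/2$ and $X=\sigma_x$, in the flat or Ohmic bath with $\Oc\geq4\omega$. We vary $\gamma=S(\omega)$ by scaling $S$. By a \textit{model} we mean a prediction $\Phi'$ obtained by applying a linear map $\mathcal{A}$, solving
\begin{align}
 \dot\rho=-i[H(t),\rho]+\K'(t)\rho,
\end{align}
and applying a linear map $\mathcal{B}$. The maps $\mathcal{A}$ and $\mathcal{B}$ do not depend on the control. We require that $\K'$, $\mathcal{A}-1$ and $\mathcal{B}-1$ have diamond norms at most $K\gamma$, $K\gamma/\omega$ and $K\gamma/\omega$, for some constant $K$. We do not require positivity.

A model has a \textit{fixed dissipator} if $\K'(t)$ is a constant map plus a Hamiltonian term, where the Hamiltonian may depend on the whole pulse. It is \textit{memoryless} if $\K'(t)$ is any function of $t$ and $\Hc(t)$. The MME is in both classes, and the AME and CME are memoryless. The worst-case error of a model at weak damping is
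\begin{align}
 \epsilon_* = \liminf_{\gamma\to0}\;\sup_{\Hc}\;\epsilon,
\end{align}
where the supremum is over controls of rate $\Omega$.

\begin{theo}\label{lower}
There are constants $c$ and $n_0$, depending only on $\Oc/\omega$ and $K$, such that the following hold for $0<\Omega\leq\omega/2$ and $T=n\pi/\omega$ with integer $n\geq n_0$.

(i) Every model with a fixed dissipator has
\begin{align}
 \epsilon_* \geq \frac{2\Omega}{5\omega} - \frac{c}{\omega T}.
\end{align}
The AME obeys the same bound with $c\,\Omega^2/\omega^2$ subtracted from the right-hand side.

(ii) Every memoryless model has
\begin{align}
 \epsilon_* \geq \frac{\Omega^2}{40\,\omega^2} - \frac{c}{\omega T}.
\end{align}
\end{theo}

The proof is in Appendix~\ref{applower}. Part (ii) uses a transition frequency that is switched between two values. Switching at frequency $2\omega$ lets the qubit become excited while emitting into the vacuum, whereas very fast switching does not. A memoryless equation sees the same two Hamiltonians in both cases.

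For the Ohmic bath, weak damping and long pulse sequences, the two theorems fix the worst-case relative error up to constants. It is of order $\Omega/\omega$ for the MME, and of order $\Omega^2/\omega^2$ for both the CME and the best memoryless equation. For the flat bath the same holds up to a factor $\ln(\Oc T)$.

\section{Summary}

We have shown that the accuracy of the standard master equation is guaranteed by a bound on the amplitude of the control alone. This holds for any number of levels and sites, and includes entangling gates. Adding commutators of the present control to the jump operators and Lamb shift reduces the error from first to second order. Going further requires an equation that knows the shape of the pulse, and this gives a quantitative form to the objection of Ref.~\cite{Alicki06}.

Our results assume independent Gaussian baths and $\Omega\tau\leq1/4$. For stronger driving, or higher orders in the bath coupling, the pulse-dependent equations of Refs.~\cite{Mozgunov20,Nathan20,Agerskov26} remain the appropriate tools. The lower bounds concern the worst case, and particular families of pulses may do better. We have not determined whether the logarithm for the flat bath is necessary.

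\appendix

\section{Parameters of the flat and Ohmic baths}
\label{appbath}

For both baths $S$ is analytic on its support. Let $\mathcal{C}$ be a contour that joins the ends of the support through the lower half plane. Then $C$, $C_a$ and $C_{ab}$ are the cases $k=0,1,2$ of
\begin{align}
 C_{a_1\ldots a_k}(t) = \int_{\mathcal{C}}\frac{d\nu}{2\pi}\,S(\nu)\,e^{-i\nu t}\prod_{l=1}^k\frac{i}{a_l-\nu}.
\end{align}
Indeed, the case $k=1$, $t=0$ is $G(a)$, and the rest of Eq.~(\ref{tails}) follows by differentiation and partial fractions.

For the flat bath and $t>0$, deform $\mathcal{C}$ into the rays $\nu=-iy$ and $\nu=\Oc-iy$. On these $|a-\nu|\geq\max(\delta,y)$, so
\begin{align}
 |C_{a_1\ldots a_k}(t)| \leq \frac{\gamma}{\pi}\int_0^\infty\frac{e^{-yt}\,dy}{\max(\delta,y)^k} \leq \frac{\gamma}{\pi\delta^k t}. \label{flattail}
\end{align}
For $k=1,2$ we integrate the middle expression over $t$ and split the $y$ integral at $1/T$ and $\delta$. This gives
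\begin{align}
 \int_0^T|C_{a_1\ldots a_k}|\,dt \leq \frac{\gamma}{\pi\delta^k}\Bigl[1+\ln(\delta T)+\frac1k\Bigr].
\end{align}
For $k=0$ we use $|C|\leq\gamma\Oc/2\pi$ when $t<1/\Oc$, and obtain $(\gamma/\pi)[1/2+\ln(\Oc T)]$. Finally $S'(a)=0$ and $\Delta(a)=(\gamma/2\pi)\ln|a/(\Oc-a)|$, so that
\begin{align}
 |G(a)| \leq \frac\gamma2+\frac{\gamma}{2\pi}\ln\frac{2\Oc}{\delta} \leq \frac{\gamma}{\pi}\bigl[2+\ln(\Oc T)\bigr], \qquad |G'(a)|\leq\frac{\gamma}{\pi\delta}.
\end{align}
These estimates establish Eq.~(\ref{flat}).

For the Ohmic bath use the ray $\nu=ye^{-i\pi/4}$, on which $|a-\nu|\geq\delta/\sqrt2$ with $\delta=\min|a|$. Then
\begin{align}
 |C_{a_1\ldots a_k}(t)| \leq \frac{2\kappa\,(\sqrt2/\delta)^k}{(t+1/\Oc)^2}, \label{ohmtail}
\end{align}
which is integrable on $[0,\infty)$. The remaining conditions in Eq.~(\ref{scales}) do not involve $T$.

\section{Proof of the upper bounds}
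\label{appupper}

We rescale $X\to X/x$ and $B\to xB$ at each site. This leaves the exact dynamics, the master equations, $\mathcal I$, $\mathcal R$ and Eq.~(\ref{scales}) unchanged, so we may take $x=1$. The symbol $\err{y}$ stands for a map whose diamond norm is at most $y$.

\subsection{The generator}

Write the CME as $\dot\rho=-i[H,\rho]+\K\rho$ with $\K=\sum_j\K_j$. The contribution of one site is $\K_j=\K^{(0)}+\K^{(1)}+\K^{(2)}$, where
\begin{align}
 \K^{(0)}\rho &= -\sum_a G(a)[X_a\dg,X_a\rho]+\hc, \nn\\
 \K^{(1)}\rho &= \sum_{a,b}m_{ab}\bigl([X_a\dg,Y_b\rho]+[Y_b\dg,X_a\rho]\bigr)+\hc, \nn\\
 \K^{(2)}\rho &= \sum_a S(a)\D[M_a]\rho. \label{Ksplit}
\end{align}
The first line is the bath term of the MME. To check the second, put $W=A\dg F+F\dg A$ and note that for complex $z$
\begin{align}
 z\bigl([A\dg,F\rho]+[F\dg,A\rho]\bigr)+\hc = -2\,\mbox{Re}\,z\,\bigl(F\rho A\dg+A\rho F\dg-\tfrac12\{W,\rho\}\bigr) + i\,\mbox{Im}\,z\,[W,\rho].
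\end{align}
Since $2\sum_b(\mbox{Re}\,m_{ab})Y_b=S(a)M_a$ and $\sum_b(\mbox{Im}\,m_{ab})Y_b=Q_a$, the map $\K^{(1)}$ is exactly the part of $\K_j$ that is linear in the control.

Equation~(\ref{rate}) gives $\|Y_b\|\leq\Omega\|X_b\|$. With Eq.~(\ref{scales}) it follows that $\|M_a\|\leq\Omega\tau$ and
\begin{align}
 \dn{\K^{(0)}}\leq4\Gamma, \qquad \dn{\K^{(1)}}\leq8\Gamma\Omega\tau, \qquad \dn{\K^{(2)}}\leq4\Gamma\Omega^2\tau^2, \qquad \dn{\mathcal{I}},\,\dn{\mathcal{R}}\leq4N\Gamma\tau. \label{norms}
\end{align}

\subsection{Interpolating between the master equation and the baths}

We adapt the method of Gaussian interpolation, familiar from the theory of spin glasses~\cite{Guerra02}. For $0\leq\theta\leq1$ let the system and baths evolve, in the interaction picture of the baths, with the generator
\begin{align}
 -i[H(t),\,\cdot\,] + (1-\theta)\K(t) - i\sqrt{\theta}\sum_j[X^{(j)}B^{(j)}(t),\,\cdot\,]. \label{interp}
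\end{align}
This evolution is completely positive and trace preserving, because $\K$ has Lindblad form. Let $\Phi_\theta$ be the resulting reduced map at time $T$, so that $\Phi_0=\Phi_{\ms{C}}$ and $\Phi_1=\Phi$.

We write $\br{\mathcal{S}_1(t_1)\cdots\mathcal{S}_k(t_k)}$ for the reduced map obtained by inserting system superoperators $\mathcal{S}_l$ into this evolution at the times $t_l$. The evolution between insertions is a channel, and so
\begin{align}
 \dn{\br{\mathcal{S}_1(t_1)\cdots\mathcal{S}_k(t_k)}} \leq \prod_l\dn{\mathcal{S}_l}. \label{contract}
\end{align}
Let $A^{\ms{L}}$ and $A^{\ms{R}}$ denote left and right multiplication by $A$. For $t\geq s$ we abbreviate
\begin{align}
 \br{P,F}_{t,s} \equiv \br{(P^{\ms{L}}-P^{\ms{R}})(t)\,F^{\ms{L}}(s)},
\end{align}
with $F^{\ms{L}}$ acting first when $t=s$. This is linear in $P$ and in $F$, and its norm is at most $2\|P\|\|F\|$.

Each bracket can be expanded in a Dyson series in Eq.~(\ref{interp}), with the bath operators paired by Wick's theorem. A term with $2k$ bath vertices has $(2k-1)!!$ pairings and an integration volume $T^{2k}/(2k)!$. Since $|C|\leq C(0)$, the series converges absolutely, as do the differentiated series used below. A pair of vertices of one bath, at times $t>s$, contributes
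\begin{align}
 -\theta\,(X^{\ms{L}}-X^{\ms{R}})(t)\,\bigl[C(t-s)X^{\ms{L}}(s)-C^*(t-s)X^{\ms{R}}(s)\bigr].
\end{align}
Differentiation with respect to $\theta$ selects either one such pair or one factor of $\K$. Thus
\begin{align}
 \frac{d\Phi_\theta}{d\theta} = -\sum_j\left[\left(\int_0^T\!\!dt\int_0^t\!\!ds\,C(t-s)\br{X,X}_{t,s}+\hc\right) + \int_0^T\!\br{\K_j(t)}\,dt\right]. \label{dtheta}
\end{align}
We will show that the terms for each site nearly cancel.

\subsection{Moving an insertion}

The next lemma uses Wick's theorem inside the full propagator to bound a remainder, as was done for the Born approximation in Ref.~\cite{Nathan20}.

\begin{lemma}\label{move}
Let $A$ act on one site, and consider a bracket containing $A^{\ms{L}}(t)$. Let $w$ be the product of the norms of all its insertions. Between the other insertion times the bracket is Lipschitz in $t$, and for almost all $t$
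\begin{align}
 \partial_t\br{\cdots A^{\ms{L}}(t)\cdots} = \br{\cdots(i[H(t),A])^{\ms{L}}(t)\cdots} + \err{rw}, \qquad r\equiv18\Gamma.
\end{align}
The same holds for $A^{\ms{R}}$. For a product of such factors at a common time, each factor contributes one term of each kind.
\end{lemma}

\begin{proof}
Let $A$ act on site $j$, with $\|A\|=1$. In the Dyson series $t$ appears only in the limits of integration. The derivative therefore replaces $A^{\ms{L}}$ by its commutator with the generator (\ref{interp}). This also gives the rule for products. The Hamiltonian produces the first term of the lemma.

The bath coupling produces $\sqrt\theta\,(i[X,A]B(t))^{\ms{L}}$, in which only bath $j$ appears. Pairing $B(t)$ with a vertex at any time $t'\in[0,T]$ and resumming gives two brackets, with an extra insertion $X^{\ms{L}}(t')$ or $X^{\ms{R}}(t')$. Each has a coefficient of modulus $\theta|C(t-t')|$. We have $\|[X,A]\|\leq2$ and $\int_0^T|C(t-t')|dt'\leq2\Gamma$. By Eq.~(\ref{contract}) the total is at most $8\theta\Gamma w$.

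For the Lindblad term of site $j$, Eq.~(\ref{norms}) and $\Omega\tau\leq1/4$ give $\dn{[A^{\ms{L}},\K_j]}\leq12.5\,\Gamma$. For another site $k$, only the operators $Y_b$ and $Y_b\dg$ can fail to commute with $A$. Their commutators with $A$ have norm at most $e_k\|X_b\|$, where
\begin{align}
 e_k=4\sum_{Z\ni j,k}\|H_Z\|, \qquad \sum_k e_k\leq2\Omega.
\end{align}
The commutator with $\K_k$ is thus bounded by replacing one factor of $\Omega$ at a time by $e_k$ in Eq.~(\ref{norms}). This gives $8\Gamma\tau(1+\Omega\tau)e_k$, whose sum over $k$ is at most $5\Gamma$. The whole remainder is at most $[8\theta+17.5(1-\theta)]\Gamma w\leq rw$. The argument for $A^{\ms{R}}$ is the same.
\end{proof}

\subsection{Three integrations by parts}

Fix a site and write $\br{X,X}=\sum_{a,b}\br{X_b\dg,X_a}$. For fixed $a,b$ put $w=2\|X_a\|\|X_b\|$, $f(t)=\br{X_b\dg,X_a}_{t,t}$, and
\begin{align}
 J_{ab}=\int_0^T\!\!dt\int_0^t\!\!ds\,C(t-s)\br{X_b\dg,X_a}_{t,s}.
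\end{align}
We apply Lemma~\ref{move} with
\begin{align}
 i[H,X_a]=-iaX_a+iY_a, \qquad i[H,X_b\dg]=ibX_b\dg-iY_b\dg.
\end{align}
No insertion that contains the control is ever moved, so the control is never differentiated.

\textit{The earlier time.} Differentiate $C_a(t-s)\br{X_b\dg,X_a}_{t,s}$ with respect to $s$. By Eq.~(\ref{tails}) the terms proportional to $a$ cancel. Integrating over $s$ gives
\begin{align}
 \int_0^t\!C(t-s)\br{X_b\dg,X_a}_{t,s}\,ds = {}& G(a)f(t) - C_a(t)\br{X_b\dg,X_a}_{t,0} \nn\\
 & - i\int_0^t\!C_a(t-s)\br{X_b\dg,Y_a(s)}_{t,s}\,ds + \err{wr\Gamma\tau}. \label{step1}
\end{align}

\textit{The later time.} Fix $s$ and an operator $F$ with $\|F\|\leq q\|X_a\|$. Differentiate $C_{ab}(t-s)\br{X_b\dg,F}_{t,s}$ with respect to $t$, and count the term containing $Y_b\dg$ as an error. This gives
\begin{align}
 \int_s^T\!C_a(t-s)\br{X_b\dg,F}_{t,s}\,dt = C_{ab}(0)\br{X_b\dg,F}_{s,s} - C_{ab}(T-s)\br{X_b\dg,F}_{T,s} + \err{wq(\Omega+r)\Gamma\tau^2}. \label{step2}
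\end{align}
Now integrate Eq.~(\ref{step1}) over $t$. For its second term use Eq.~(\ref{step2}) with $s=0$, $F=X_a$, $q=1$. The boundary term at $T$ is then at most $w\eta$. For its third term exchange the integrals and use Eq.~(\ref{step2}) with $F=Y_a(s)$, $q=\Omega$. The boundary term at $T$, integrated over $s$, is at most $w\Omega\Gamma\tau^2$. We obtain
\begin{align}
 J_{ab} &= \int_0^T\!\Bigl[G(a)f-(m_{ab}+m_{ba})\br{X_b\dg,Y_a}_{t,t}\Bigr]dt + i(m_{ab}+m_{ba})f(0) + \err{wE_1}, \label{step2b}\\
 E_1 &= r\Gamma\tau T+\eta+(2\Omega+r)\Gamma\tau^2+\Omega(\Omega+r)\Gamma\tau^2T. \nn
\end{align}

\textit{The common time.} This step is the integration by parts that underlies bounds on the secular approximation (see, e.g., Ref.~\cite{Burgarth26}), except that we keep the terms linear in the control. Lemma~\ref{move} gives
\begin{align}
 \dot f = i(b-a)f + i\br{X_b\dg,Y_a}_{t,t} - i\br{Y_b\dg,X_a}_{t,t} + \err{2wr}.
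\end{align}
Multiply by $im_{ab}$ and use $(a-b)m_{ab}=(1-\delta_{ab})G(a)$. The result, valid also for $a=b$, is
\begin{align}
 (1-\delta_{ab})G(a)f - m_{ab}\br{X_b\dg,Y_a}_{t,t} = im_{ab}\dot f - m_{ab}\br{Y_b\dg,X_a}_{t,t} + \err{2wr\Gamma\tau}.
\end{align}
Substituting this in Eq.~(\ref{step2b}),
\begin{align}
 J_{ab} = {}& \int_0^T\!\Bigl[\delta_{ab}G(a)f - m_{ba}\br{X_b\dg,Y_a}_{t,t} - m_{ab}\br{Y_b\dg,X_a}_{t,t}\Bigr]dt \nn\\
 & + im_{ab}f(T) + im_{ba}f(0) + \err{w(E_1+2r\Gamma\tau T)}. \label{step3}
\end{align}

\subsection{Proof of Theorem~\ref{upper}}

Sum Eq.~(\ref{step3}) over $a,b$ and add the Hermitian conjugate. By Eq.~(\ref{Ksplit}) the integrand becomes $-\br{\K^{(0)}+\K^{(1)}}$. In Eq.~(\ref{dtheta}) this cancels all of $\K_j$ except $\K^{(2)}$. Summed over sites, the boundary terms contribute $\mathcal{R}\Phi_\theta+\Phi_\theta\mathcal{I}$ to Eq.~(\ref{dtheta}). Since $\sum_{a,b}w=2$, what remains for each site is at most
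\begin{align}
 4(E_1+2r\Gamma\tau T)+4\Gamma\Omega^2\tau^2T = 4\eta+8\Gamma\tau(\Omega\tau+9\Gamma\tau)+\Gamma T\bigl[8\Omega^2\tau^2+72\Gamma\tau(3+\Omega\tau)\bigr] \leq E.
\end{align}
Therefore
\begin{align}
 \frac{d\Phi_\theta}{d\theta} = \mathcal{R}\Phi_\theta+\Phi_\theta\mathcal{I}+\err{NE}. \label{key}
\end{align}
By Eqs.~(\ref{norms}) and (\ref{key}), the derivative of $e^{(1-\theta)\mathcal{R}}\Phi_\theta e^{(1-\theta)\mathcal{I}}$ has norm at most $Ne^{8N\Gamma\tau}E$. Integrating over $\theta$ proves Eq.~(\ref{boundD}).

Integrating Eq.~(\ref{key}) directly gives $\dn{\Phi-\Phi_{\ms{C}}}\leq N(8\Gamma\tau+E)$. Equation~(\ref{tails}) implies $|C_{ab}(T)|\leq|C_{ab}(0)|+\int_0^T|C_a|dt$, so $\eta\leq3\Gamma\tau$. We may assume $\Gamma\tau\leq1/9$, since otherwise the right-hand side of Eq.~(\ref{boundC}) exceeds $2$. The terms not proportional to $T$ then total at most $(8+12+2+8)\Gamma\tau$ per site, which proves Eq.~(\ref{boundC}).

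The generators of the MME and CME differ by $\K^{(1)}+\K^{(2)}$ at each site, and both generate channels. Hence $\dn{\Phi_{\ms{C}}-\Phi_{\ms{M}}}\leq N\Gamma T(8\Omega\tau+4\Omega^2\tau^2)$. Adding this to Eq.~(\ref{boundC}) and using $12\Omega^2\tau^2\leq3\Omega\tau$ proves Eq.~(\ref{boundM}). \qed

\subsection{Proof of Corollary~\ref{alltimes}}

Consider traceless qubit operators with the Hilbert--Schmidt norm, and for the moment use the normalization $X=\sigma_x$. Put $\bar\gamma=S(\omega)+S(-\omega)\geq\gamma$. The dissipator of the MME is diagonal in the Pauli basis, with eigenvalues $-\bar\gamma/2$, $-\bar\gamma/2$, $-\bar\gamma$. Since $\|M_a\|\leq2\Omega\tau$, the dissipator of the CME differs from it by at most $\bar\gamma(8\Omega\tau+8\Omega^2\tau^2)\leq\bar\gamma/4$. Hamiltonian terms preserve the norm. Thus the CME propagator $\Phi_{\ms{C}}(T,t)$ contracts traceless operators by a factor $e^{-\gamma(T-t)/4}$ or better, for every control.

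Return to $x=1$. Let $\chi_F(t,s)$ be the exact reduced map at time $t$ with $F^{\ms{L}}$ inserted at time $s$, and let $\Phi(t)$ be the same map with no insertion. Redefine the brackets as
\begin{align}
 \br{P,F}_{t,s}=\Phi_{\ms{C}}(T,t)\,(P^{\ms{L}}-P^{\ms{R}})\,\chi_F(t,s), \qquad \br{\K(t)}=\Phi_{\ms{C}}(T,t)\,\K(t)\,\Phi(t).
\end{align}
Integrating the derivative of $\Phi_{\ms{C}}(T,t)\Phi(t)$, and using Wick's theorem for $\dot\Phi$, shows that $\Phi-\Phi_{\ms{C}}$ equals the right-hand side of Eq.~(\ref{dtheta}) with these brackets.

The three differentiation rules still hold. For the derivative in $s$, apply Lemma~\ref{move} to $\chi_F$, with $\theta=1$ and final time $t$. For the derivative in $t$, Wick's theorem gives $\partial_t\chi_F=-i[H,\chi_F]+\err{4\Gamma\|F\|}$. Together with the derivative of $\Phi_{\ms{C}}(T,t)$, this yields $\br{i[H,P],F}_{t,s}$ and the remainder
\begin{align}
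 \Phi_{\ms{C}}(T,t)\Bigl\{(P^{\ms{L}}-P^{\ms{R}})\,\err{4\Gamma\|F\|}-\K\,(P^{\ms{L}}-P^{\ms{R}})\,\chi_F\Bigr\}.
\end{align}
The derivative at a common time follows in the same way from $\dot\Phi=-i[H,\Phi]+\err{4\Gamma}$.

In every bracket and remainder, $\Phi_{\ms{C}}(T,t)$ acts on a traceless operator. Each estimate therefore gains a factor $c'e^{-\gamma(T-t)/4}$, where $t$ is the later time and the numerical constant $c'$ accounts for the change of norm. Every explicit factor $T$ in the error terms above came from an integral over this time, and is now replaced by $4c'/\gamma$. The same applies to $\Phi_{\ms{C}}-\Phi_{\ms{M}}$. The other terms are at most a numerical multiple of $\Gamma\tau$, where we may again assume $\Gamma\tau\leq1/9$. Since $\Gamma\geq2\gamma$, the corollary follows. \qed

\section{Proof of the lower bounds}
\label{applower}

Let $U(t)$ be the propagator of $H(t)$, and put $X(t)=U\dg\sigma_xU$. At fixed $T$ the convergent Dyson series give
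\begin{align}
 U\dg(T)\,\Phi(\rho)\,U(T) &= \rho-\int_0^T\!\!dt\int_0^t\!\!ds\,\bigl\{C(t-s)[X(t),X(s)\rho]+\hc\bigr\}+o(\gamma), \label{exact1}\\
 U\dg(T)\,\Phi'(\rho)\,U(T) &= \rho+\int_0^T\!U\dg\bigl[\K'(t)(U\rho U\dg)\bigr]U\,dt+\xi+o(\gamma). \label{model1}
\end{align}
Here $\xi$ is the first-order contribution of $\mathcal{A}$ and $\mathcal{B}$, whose trace norm is at most $2K\gamma/\omega$. The terms $o(\gamma)$ do not affect $\epsilon_*$, and we drop them. Constants implied by $O(\cdot)$ depend only on $\Oc/\omega$ and $K$.

\subsection{Fixed dissipators and the AME}

We use the counter-rotating circular drive
\begin{align}
 \Hc=\frac{\Omega}{2}\bigl(e^{i\mu t}\sigma\dg+e^{-i\mu t}\sigma\bigr), \qquad (\omega+\mu)^2+\Omega^2=4\mu^2.
\end{align}
For $\Omega\leq\omega/2$ the positive root satisfies $\omega<\mu<1.1\,\omega$. Define $\sin\alpha=\Omega/2\mu$ and $\cos\alpha=(\omega+\mu)/2\mu$, and the rotated Pauli operators
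\begin{align}
 \tilde\sigma_z=\cos\alpha\,\sigma_z+\sin\alpha\,\sigma_x, \qquad \tilde\sigma_x=\cos\alpha\,\sigma_x-\sin\alpha\,\sigma_z,
\end{align}
with lowering operator $\tilde\sigma=(\tilde\sigma_x-i\sigma_y)/2$. Then $U=e^{i\mu t\sigma_z/2}e^{-i\mu t\tilde\sigma_z}$, and
\begin{align}
 U\dg\sigma U &= \cos^2\!\frac\alpha2\,e^{-i\mu t}\tilde\sigma-\sin^2\!\frac\alpha2\,e^{3i\mu t}\tilde\sigma\dg+\frac{\sin\alpha}{2}\,e^{i\mu t}\tilde\sigma_z, \nn\\
 U\dg\sigma_z U &= \cos\alpha\,\tilde\sigma_z-\sin\alpha\,\bigl(e^{-2i\mu t}\tilde\sigma+e^{2i\mu t}\tilde\sigma\dg\bigr). \label{rot}
\end{align}
Thus $X(t)=\sum_aA_ae^{-iat}$, where now $a\in\{\pm\mu,\pm3\mu\}$, $A_{-a}=A_a\dg$, and
\begin{align}
 A_\mu=\cos^2\!\frac\alpha2\,\tilde\sigma+\frac{\sin\alpha}{2}\,\tilde\sigma_z, \qquad A_{3\mu}=-\sin^2\!\frac\alpha2\,\tilde\sigma.
\end{align}
Applying Eq.~(\ref{tails}) to these frequencies gives
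\begin{align}
 \int_0^T\!\!dt\int_0^t\!\!ds\,C(t-s)e^{ibt-ias} = G(a)\!\int_0^T\!e^{i(b-a)t}dt-C_{ab}(0)+e^{ibT}C_{ab}(T).
\end{align}
By the estimates of Appendix~\ref{appbath}, with $\delta=\omega/2$, this is $\delta_{ab}G(a)T+O(\gamma/\omega)$.

Take $\rho$ to be maximally mixed. The correction to $\rho$ in Eq.~(\ref{exact1}) is then $(T/2)\sum_aS(a)[A_a,A_a\dg]+O(\gamma/\omega)$. Only $a=\mu$ contributes to the expectation value of $\tilde\sigma_x$, which is, up to $O(\gamma/\omega)$,
\begin{align}
 T S(\mu)\cos^2\!\frac\alpha2\,\sin\alpha = TS(\mu)\,\frac{\Omega(3\mu+\omega)}{8\mu^2} \geq \frac{2\Omega}{5\omega}\,\gamma T.
\end{align}
Here we used $S(\mu)\geq\gamma$, which holds for both baths.

For a model with a fixed dissipator, $\K'(t)\rho$ is a constant operator, because Hamiltonian terms annihilate $\rho$. It is a combination of the identity, $\sigma_z$, $\sigma$ and $\sigma\dg$. By Eq.~(\ref{rot}), the $\tilde\sigma_x$ component of the integrand in Eq.~(\ref{model1}) contains only the frequencies $\pm\mu$, $\pm2\mu$ and $\pm3\mu$. The predicted expectation value is therefore $O(\gamma/\omega)$.

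For the AME, $\K'(t)\rho=-\tilde\gamma(t)H(t)/\sqrt{\omega^2+\Omega^2}$, where the instantaneous decay rate is $\tilde\gamma(t)=\gamma[1+O(\Omega^2/\omega^2)]$. The $\tilde\sigma_x$ component of $U\dg HU$ contains only the frequencies $\pm2\mu$. The prediction is thus $O(\gamma/\omega)+O(\gamma T\Omega^2/\omega^2)$. This proves part (i).

\subsection{Memoryless models}

Let $\Hc=u(t)\sigma_z/2$, where $u$ takes only the values $\pm\Omega$. Start in the ground state $|g\rangle$ and let $p[u]$ be the final population of the excited state $|e\rangle$. Put $\bar p[u]=(p[u]+p[-u])/2$.

Since $U$ is diagonal, the contribution of $\xi$ to $p[u]$ in Eq.~(\ref{model1}) does not depend on $u$. For a memoryless model the integral contributes $\int_0^Tk(t,u(t))\,dt$, where $k=\langle e|\K'(|g\rangle\langle g|)|e\rangle$. Its contribution to $\bar p$ is $\frac12\int_0^T[k(t,\Omega)+k(t,-\Omega)]dt$. So the model predicts \textit{the same} $\bar p$ for every such $u$.

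The exact population follows from Eq.~(\ref{exact1}), and has the overlap form of Kofman and Kurizki~\cite{Kofman04}:
\begin{align}
 p[u]=\int\frac{d\nu}{2\pi}\,S(\nu)\left|\int_0^T\!e^{i(\nu+\omega)t+i\varphi(t)}dt\right|^2, \qquad \dot\varphi=u. \label{KK}
\end{align}
The additive constant in $\varphi$ is arbitrary. Reversing $u$ reverses $\varphi$, so the parallelogram law gives
\begin{align}
 \bar p[u]\geq\int\frac{d\nu}{2\pi}\,S(\nu)\left|\int_0^T\!e^{i(\nu+\omega)t}\sin\varphi(t)\,dt\right|^2. \label{pbar}
\end{align}

Let $u_1$ be a square wave of period $P=\pi/\omega$. We take $\varphi=\beta(|2\omega t|-\pi/2)$ for $|t|\leq P/2$, extended periodically, with $\beta=\Omega/2\omega$. Since $T=nP$, the squared modulus in Eq.~(\ref{pbar}) equals
\begin{align}
 |v(\nu)|^2\,\frac{\sin^2[n(\nu+\omega)P/2]}{\sin^2[(\nu+\omega)P/2]}, \qquad v(\nu)=\int_0^P\!e^{i(\nu+\omega)t}\sin\varphi\,dt.
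\end{align}
Concavity gives $\sin\beta y\geq\beta\sin y$ on $[0,\pi/2]$, and so
\begin{align}
 |v(\omega)|=\frac{P}{\pi}\int_{-\pi/2}^{\pi/2}\!\sin(\beta y)\sin y\,dy\geq\frac{P\beta}{2}.
\end{align}
On $0<\nu<2\omega$ the ratio of sines is a Fej\'er kernel of total weight $2\pi n/P$, which concentrates at $\nu=\omega$ as $n\to\infty$. Because $|\sin\varphi|\leq\pi\beta/2$, the functions $S|v|^2/(\gamma\beta^2)$ are bounded and equicontinuous there, uniformly in $\beta$. The part of Eq.~(\ref{pbar}) from this interval is thus at least $\gamma T\beta^2[1/4-o(1)]$ as $n\to\infty$, uniformly in $\beta$. Hence there is an $n_0$, independent of $\Omega$, such that for $n\geq n_0$
\begin{align}
 \bar p[u_1]\geq\frac{\gamma T\beta^2}{5}=\frac{\Omega^2}{20\,\omega^2}\,\gamma T.
\end{align}

Let $u_2$ be a square wave of much shorter period. As this period tends to zero, $\varphi\to0$ uniformly. By dominated convergence in Eq.~(\ref{KK}), $\bar p[u_2]$ tends to a value no larger than $(2/\pi)\int S(\nu)(\nu+\omega)^{-2}d\nu$. We may therefore fix the period, independently of $\gamma$, so that $\bar p[u_2]=O(\gamma/\omega)$.

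The exact values $\bar p[u_1]$ and $\bar p[u_2]$ differ by at least $\gamma T\Omega^2/20\omega^2-O(\gamma/\omega)$, while the predicted values coincide. For one of the four controls $\pm u_1,\pm u_2$, the error in the population is at least half this difference. This proves part (ii). \qed

\end{document}
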